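\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\bi{\mathbf{i}}
\def\bk{\mathbf{k}}
\def\eps{\varepsilon}
\def\End{\operatorname{End}}
\def\Aut{\operatorname{Aut}}
\def\Hom{\operatorname{Hom}}
\def\Gl{\operatorname{Gl}}
\def\Res{\operatorname{Res}}
\def\udim{\operatorname{\underline{dim}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{propositions}{Proposition}[subsection]
\theoremstyle{definition}
\newtheorem{definitions}[propositions]{Definition}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjB}{Conjecture B}

\title[Absolutely indecomposable representations]{Absolutely indecomposable
representations and symmetric rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

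\begin{document}
\begin{abstract}
Crawley-Boevey and Van den Bergh showed that the Kac polynomial of an
indivisible dimension vector has non-negative coefficients, and that its constant
term is a root multiplicity. We give an elementary proof of both statements,
valid for all dimension vectors. It uses no geometry: the coefficients count the
free generators of an explicit commutative algebra of rational functions.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $Q$ is a finite quiver with vertex set $I$ and no loops, and $c_{ij}$
is the number of arrows joining $i$ and $j$ in either direction. The matrix
$(2\delta_{ij}-c_{ij})$ is the Cartan matrix of a Kac-Moody Lie algebra $\g$. By a
theorem of Kac \cite{Kac1}, the positive roots of $\g$ are the dimension vectors
of the indecomposable representations of $Q$ over an algebraically closed field.

Over a finite field one counts the \emph{absolutely indecomposable}
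representations, those which no field extension decomposes. For
$0\neq\alpha\in\NN^I$ write $a_\alpha(q)$ for the number of their isomorphism
classes over $\FF_q$ in dimension $\alpha$. Kac \cite{Kac2} found that this number
is a polynomial in $q$, and he proposed the following.
\begin{conjA} The coefficients of $a_\alpha(q)$ belong to $\NN$.
\end{conjA}
\begin{conjB} $a_\alpha(0)=\dim\g_\alpha$.
\end{conjB}
Crawley-Boevey and Van den Bergh \cite{CV} settled both conjectures for
indivisible $\alpha$. Their proof rests on the Weil conjectures, applied to moduli
spaces of representations of preprojective algebras, and on Lusztig's description
of $U(\g^+)$ by components of nilpotent varieties. For general $\alpha$, Hausel
\cite{Hausel} deduced Conjecture B from Nakajima's action of $\g$ on the
cohomology of quiver varieties. Hausel, Letellier and Rodriguez-Villegas
\cite{HLR} obtained Conjecture A from Weyl group actions on such cohomology, and
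Davison \cite{Davison} reproved it using critical cohomology. Mozgovoy
\cite{Mozgovoy} derived positivity from an algebraic theorem of Efimov
\cite{Efimov}, but his argument needs a loop at every vertex.

Our purpose is to prove the following by elementary means. It contains the main
theorem of \cite{CV}.
\begin{theorem}\label{main}
Conjectures A and B hold for every non-zero $\alpha\in\NN^I$.
\end{theorem}
In place of cohomology we use a commutative algebra $W=\bigoplus_\alpha W_\alpha$.
An element of $W_\alpha$ is a rational function of $\alpha_i$ variables of each
colour $i\in I$, symmetric in each colour, whose poles are bounded by the
$c_{ij}$. The product is ordinary multiplication followed by symmetrization. Let
$B_{\alpha,d}$ be the space of translation invariant elements of $W_\alpha$ of
degree $d-\sum_i\alpha_i$, taken modulo sums of products of elements with fewer
variables. These spaces are finite dimensional and vanish for $d\ll0$. In
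\S\ref{secA} we prove
\begin{equation}\label{formula}
a_\alpha(q)=\sum_{d}\dim B_{\alpha,d}\;q^{1-d}.
\end{equation}
Theorem \ref{main}, including the polynomiality of $a_\alpha(q)$, is then a
consequence of the next result.
\begin{proposition}\label{top}
We have $B_{\alpha,d}=0$ for $d>1$, and $B_{\alpha,1}$ is dual to $\g_\alpha$.
\end{proposition}
For example, let $Q$ have two vertices and $c$ arrows, and let $\alpha=(1,1)$.
Then $W_\alpha=(x-y)^{-c}\CC[x,y]$ and the sums of products form $\CC[x,y]$. So
$B_\alpha$ has basis $(x-y)^{-1},\dots,(x-y)^{-c}$, and
$a_\alpha(q)=1+q+\dots+q^{c-1}$.

The argument runs as follows. By setting variables equal we find that the Hilbert
series of $W$ is the series in Hua's formula \cite{Hua}, an identity which
expresses the $a_\alpha(q)$ as exponents in an infinite product. Residues at
infinity give $W$ so many derivations that it must be a polynomial ring. The
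exponents therefore count its generators, and this is \eqref{formula}.
Commutators of the same derivations are iterated residues along diagonals. They
satisfy the Serre relations, which leads to Proposition \ref{top}.

Most of the ingredients have precedents. Spaces like $W$, and the method of
computing their Hilbert series, go back to Feigin and Stoyanovsky \cite{FS}; see
also \cite{AK}. The closest work is that of Jindal and Negu\c{t} \cite{JN} and of
Muthiah and Weekes \cite{MW}, on a shuffle algebra with deformation parameters
attached to any quiver. The former find generators for it by the same method and
show that it is supercommutative at $\hbar=0$. Through the theory of BPS Lie
algebras they also express $a_\alpha(q)$ by dimensions of spaces of polynomials.
The latter show, using Coulomb branches, that its Hilbert series is given by Hua's
formula. Our Proposition \ref{hilbert} is a parameter-free analogue of their
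results on generators and Hilbert series.

The idea of getting positivity from the freeness of a shuffle algebra is that of
\cite{Efimov}, and Dotsenko and Mozgovoy \cite{DM} reproved Efimov's theorem by
means of a dual Lie algebra with a derivation. Our Lemmas \ref{commutator} and
\ref{serre} are versions of standard computations with vertex operators
\cite{Borcherds}. The function $\Phi$ in \S\ref{secB} is a variant of the
canonical form of Schechtman and Varchenko \cite{SV,RSV}. As far as we know, what
is new is the direct proof that $W$ is free, the identification of $B_{\alpha,1}$,
and the resulting proof of Theorem \ref{main}. No result of the papers just
discussed is assumed.

Section \ref{secA} proves \eqref{formula} and Section \ref{secB} proves
Proposition \ref{top}. From Lie theory we need only the PBW theorem and the Serre
presentation of $\g^+$. Hua's formula is a short count of matrices, which we
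reproduce in Appendix \ref{app}.

\section{Proof of \eqref{formula}}\label{secA}
\subsection{Notations and constructions}
\emph{Outside the appendix the ground field is $\CC$.} For $\alpha\in\NN^I$ put
\[
|\alpha|=\sum_i\alpha_i,\qquad
\chi(\alpha)=\sum_i\alpha_i^2-\sum_{i\to j}\alpha_i\alpha_j,\qquad
(t)_\alpha=\prod_i\prod_{r=1}^{\alpha_i}(1-t^r),
\]
where $i\to j$ runs through the arrows of $Q$. A \emph{multipartition} $\lambda$ of
$\alpha$ consists of a partition $\lambda^i$ of $\alpha_i$ for each $i$. Its
$k$-th column is the vector $\nu_k\in\NN^I$ whose entry $\nu_{k,i}$ is the number
of parts of $\lambda^i$ that are $\ge k$. Summing over the multipartitions of
$\alpha$, we define
\begin{equation}\label{h}
h_\alpha(t)=\sum_\lambda\prod_{k\ge1}\frac{t^{\chi(\nu_k)}}{(t)_{\nu_k-\nu_{k+1}}}.
\end{equation}
Hua's formula (see Appendix \ref{app}) says that for every prime power $q$ we have
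\begin{equation}\label{hua}
\sum_\alpha h_\alpha(q^{-1})z^\alpha=
\exp\Bigl(\sum_{r\ge1}\sum_{\alpha\neq0}\frac{a_\alpha(q^r)}{q^r-1}\,
\frac{z^{r\alpha}}{r}\Bigr)
\end{equation}
as formal power series in $z=(z_i)_{i\in I}$.

All our variables have a \emph{colour} in $I$. A set $X$ of variables has
\emph{type} $\alpha$ if $\alpha_i$ of them have colour $i$. Let $R_\alpha$ be the
space of rational functions of such a set which are symmetric in the variables of
each colour. For $F\in R_\alpha$, $G\in R_\beta$ and $X$ of type $\alpha+\beta$ put
\[
(F*G)(X)=\sum_{X=X'\sqcup X''}F(X')\,G(X''),
\]
with $X'$ of type $\alpha$ and $X''$ of type $\beta$. This makes
$R=\bigoplus_\alpha R_\alpha$ a commutative associative algebra with unit
$1\in R_0=\CC$.
\begin{definitions}
$W_\alpha$ consists of the $F\in R_\alpha$ with the following two properties.
\begin{itemize}
\item[(W1)] The denominator of $F$ is a product of differences of variables of
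different colours.
\item[(W2)] Let $y$ be a variable of colour $j\neq i$. If one or more variables of
colour $i$ are all replaced by a single new variable $u$, the result has a pole of
order at most $c_{ij}$ along $u=y$.
\end{itemize}
\end{definitions}
The substitution in (W2) makes sense because of (W1). In each term of $F*G$ only
one factor involves $y$, so $W=\bigoplus_\alpha W_\alpha$ is a subalgebra of $R$.

Write $\Lambda(X)$ for the ring of polynomials in $X$ that are symmetric in each
colour, and $X^i$ for the set of variables of colour $i$. Put
\[
\Delta(X)=\frac{\prod_i\prod_{\{x,x'\}\subset X^i}(x-x')^2}
{\prod_{i\to j}\prod_{x\in X^i,\,y\in X^j}(x-y)},\qquad
P_\alpha=\Delta(X)\Lambda(X)\quad(X\text{ of type }\alpha),
\]
the numerator running over two-element subsets. Since $\Delta(X)$ vanishes when
two variables of one colour coincide, $P_\alpha\subset W_\alpha$.

The \emph{weight} of a homogeneous $F\in W_\alpha$ is $\deg F+|\alpha|$. It is
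additive under $*$, and $\Delta(X)$ has weight $\chi(\alpha)$. By (W2) for a single
variable, the denominator of $\Delta(X)$ is a common denominator for $W_\alpha$,
and the conditions on the numerator are homogeneous. Hence $W_\alpha$ is the sum
of its weight spaces $W_{\alpha,d}$, which are finite dimensional and zero for
$d\ll0$.

Finally put $W_+=\bigoplus_{\alpha\neq0}W_\alpha$ and $V=W_+/W_+^2$. Let
$T_\alpha\subset W_\alpha$ consist of the functions that are invariant under
simultaneous translation of all variables. For $\alpha\ne0$ we define $B_\alpha$
as the image of $T_\alpha$ in $V_\alpha$. A second subscript always indicates the
weight.

\subsection{Reformulation of Hua's formula}
\begin{propositions}\label{hilbert}
We have $\sum_d\dim W_{\alpha,d}\,t^d=h_\alpha(t)$, and the algebra $W$ is
generated by the subspaces $P_\beta$.
\end{propositions}
\begin{proof}
Let $\lambda$ be a multipartition of $\alpha$. Divide the variables of colour $i$
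into groups of sizes $\lambda^i_1,\lambda^i_2,\dots$, and replace all members of
each group by one new variable of colour $i$. We call the size of the group the
\emph{length} of this variable, and we write $\varphi_\lambda F$ for the result of
these substitutions in $F\in W_\alpha$.

The set $Y_k$ of new variables of length $\ge k$ has type $\nu_k$. Put
$\Delta_\lambda=\prod_k\Delta(Y_k)$. Let $\Lambda_\lambda$ be the ring of
polynomials in $Y_1$ that are symmetric in the variables of each given colour and
length. Since $\deg\Delta_\lambda=\sum_k\chi(\nu_k)-|\alpha|$, the $\lambda$-term
of \eqref{h} is the Hilbert series of $\Delta_\lambda\Lambda_\lambda$, graded by
degree plus $|\alpha|$.

Fix an ordering of $I$, and order the multipartitions of $\alpha$ by comparing
$\lambda^i$ and $\mu^i$ lexicographically at the first $i$ where they differ. Let
$W^\lambda\subset W_\alpha$ be the common kernel of the $\varphi_\mu$ with
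$\mu>\lambda$. These spaces form an increasing filtration ending in $W_\alpha$.
The kernel of $\varphi_\lambda$ on $W^\lambda$ is the preceding term. For the
smallest $\lambda$ it is zero, as all parts are then $1$. So both assertions
follow from the two claims below.

\smallskip
\noindent\textbf{Claim 1.} $\varphi_\lambda(W^\lambda)\subset
\Delta_\lambda\Lambda_\lambda$.
\smallskip

Let $F\in W^\lambda$, and let $y,y'\in Y_1$ be distinct, of colours $i,j$ and
lengths $k\ge l$. The exponent of $y-y'$ in $\Delta_\lambda$ is $-c_{ij}l$ if
$i\neq j$ and $2l$ if $i=j$. We show that its exponent in $\varphi_\lambda F$ is no
smaller. Let $G$ be obtained from $F$ by making all the substitutions except the
one for $y'$. Thus $\varphi_\lambda F=G|_{x_1=\dots=x_l=y'}$, where
$x_1,\dots,x_l$ is the group belonging to $y'$.

If $i\ne j$, then by (W2) each $y-x_r$ occurs at most $c_{ij}$ times in the
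denominator of $G$. No other factor of the denominator turns into $\pm(y-y')$,
which gives the required bound.

If $i=j$, then $G|_{x_r=y}=\varphi_\mu F$, where $\mu$ arises from $\lambda$ by
replacing the parts $k,l$ with $k+1,1,\dots,1$. This vanishes, since
$\mu>\lambda$. As $F$ is symmetric in the $k+1$ variables that have become $y$, we
also have
\[
\frac{\partial G}{\partial x_r}\Big|_{x_r=y}
=\frac1{k+1}\,\frac{\partial}{\partial y}\bigl(G|_{x_r=y}\bigr)=0 .
\]
Hence $\prod_r(y-x_r)^2$ divides the numerator of $G$. By (W1) the denominator
contributes no factor $y-y'$, so the exponent is at least $2l$.

It follows that $\varphi_\lambda F/\Delta_\lambda$ is a polynomial. It lies in
$\Lambda_\lambda$, because $\varphi_\lambda F$ and $\Delta_\lambda$ both have the
required symmetry.

\smallskip
\noindent\textbf{Claim 2.} The products $F=F_1*F_2*\cdots$ with
$F_k\in P_{\nu_k}$ lie in $W^\lambda$, and their images under $\varphi_\lambda$ span
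$\Delta_\lambda\Lambda_\lambda$.
\smallskip

Write $F_k=\Delta f_k$. Then $F$ is the sum of the terms
$\prod_k\Delta(X_k)f_k(X_k)$ over all decompositions $X=X_1\sqcup X_2\sqcup\cdots$
with $X_k$ of type $\nu_k$. A term survives $\varphi_\mu$ only if every $X_k$ meets
every group of $\mu$ in at most one variable. In that case, counting the variables
in the first $s$ groups of colour $i$ gives
\[
\mu^i_1+\dots+\mu^i_s\le\sum_k\min(s,\nu_{k,i})=\lambda^i_1+\dots+\lambda^i_s
\]
for all $i$ and $s$. This implies $\mu\le\lambda$, so $F\in W^\lambda$.

For $\mu=\lambda$ all these inequalities are equalities. This forces $X_k$ to meet
precisely the first $\nu_{k,i}$ groups of colour $i$, that is, the groups of size
$\ge k$. Therefore
\[
\varphi_\lambda F=\Bigl(\prod_{i,s}\lambda^i_s!\Bigr)\,\Delta_\lambda\prod_kf_k(Y_k).
\]
The products $\prod_kf_k(Y_k)$ span a subring of $\Lambda_\lambda$. This subring
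contains the power sums of the variables of colour $i$ in $Y_k$ and in $Y_{k+1}$,
hence also in $Y_k\setminus Y_{k+1}$. So it is all of $\Lambda_\lambda$.
\end{proof}

\subsection{Freeness}
If $g$ is a rational function of $x$, let $\oint g\,dx$ be the coefficient of
$x^{-1}$ in its expansion at $x=\infty$. Equivalently, it is the integral of
$g\,dx/2\pi\sqrt{-1}$ over a circle surrounding all finite poles. For $i\in I$ and
$k\in\ZZ$ define an operator on $R$ by
\[
(E_{i,k}F)(X)=\oint x^kF(X\sqcup\{x\})\,dx\qquad(x\text{ of colour }i),
\]
with $E_{i,k}F=0$ if $F$ has no variable of colour $i$. This is a derivation,
since in each term of $F*G$ the variable $x$ belongs to exactly one factor. It
preserves $\bigoplus_\beta P_\beta$, since $\Delta(X\sqcup\{x\})/\Delta(X)$ and the
elements of $\Lambda(X\sqcup\{x\})$ have expansions with coefficients in
$\Lambda(X)$. By Proposition \ref{hilbert} it restricts to a derivation of $W$,
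which raises the weight by $k$.

Let $L$ be the Lie algebra of derivations of $W$ generated by the $E_{i,k}$, and
let $\eps:W\to W_0=\CC$ be the projection. Below, \emph{homogeneous} refers to the
grading by type and weight.
\begin{propositions}\label{free}
\begin{enumerate}
\item $W$ is a polynomial ring on a set of homogeneous elements of $W_+$.
\item An element $F\in W_+$ lies in $W_+^2$ if and only if $\eps DF=0$ for all
$D\in L$.
\end{enumerate}
\end{propositions}
\begin{proof}
Choose homogeneous elements $D_s\in L$, indexed by a totally ordered set, such
that the linear forms $\eps D_s$ are a basis of $\eps L$. Each of these forms is
supported on a single finite dimensional space $W_{\alpha,d}$ with $\alpha\ne0$. So
there are homogeneous $w_s\in W_+$ with $\eps D_sw_{s'}=\delta_{ss'}$. For a
finitely supported family $m=(m_s)$ in $\NN$ put $|m|=\sum_sm_s$ and
$w^m=\prod_sw_s^{m_s}$, and let $D^m$ be the ordered product $\prod_sD_s^{m_s}$.

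First we show that the monomials $w^m$ are linearly independent. Expand
$\eps D^mw^{m'}$ by the Leibniz rule. A term vanishes unless every factor of
$w^{m'}$ is differentiated, so
\[
\eps D^mw^{m'}=\delta_{mm'}\prod_sm_s!\qquad\text{if }|m|\le|m'|.
\]
Given a non-trivial relation, choose $w^m$ occurring in it with $|m|$ minimal.
Applying $\eps D^m$ gives a contradiction.

Next we show that the forms $\eps D^m$ have no common kernel. For
$F\in W_\alpha$, the numbers $\eps E_{i_1,k_1}\cdots E_{i_n,k_n}F$ include all
coefficients of an iterated Laurent expansion of $F$. Hence the forms
$\eps E_{i_1,k_1}\cdots E_{i_n,k_n}$, $n\ge0$, have no common kernel. Complete the
$D_s$ to an ordered basis of $L$ by elements $D$ with $\eps D=0$, and let the
latter come first. By the PBW theorem each of the above forms is then a linear
combination of the $\eps D^m$.

Now $\eps D^m$ is supported on the space $W_{\alpha,d}$ that contains $w^m$. If $N$
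is the number of monomials in this space, the first step gives
$N\le\dim W_{\alpha,d}$ and the second gives $\dim W_{\alpha,d}\le N$. So the $w^m$
are a basis of $W$, which is (1). For (2), each $\eps D$ vanishes on $W_+^2$ by the
Leibniz rule, and $\eps D_sF$ is the coefficient of $w_s$ in $F$.
\end{proof}

\subsection{End of proof}
Let $p$ be the operator on $R$ which multiplies a function by the sum of its
variables, and let $\partial$ be the sum of all partial derivatives. Both are
derivations of $R$ that preserve each $P_\beta$. Hence they act on $W$ and on $V$,
changing the weight by $+1$ and $-1$ respectively. On $W_\alpha$ the kernel of
$\partial$ is $T_\alpha$, and $[\partial,p]=|\alpha|$. Therefore
\begin{equation}\label{heis}
\partial^kp^kb=k!\,|\alpha|^k\,b\qquad\text{for $b$ in $T_\alpha$ or in $B_\alpha$.}
\end{equation}

Let $\alpha\neq0$. The weights of $W_\alpha$ are bounded below, so any
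$F\in W_\alpha$ satisfies $\partial^{k+1}F=0$ for some $k$. Then
$\partial^kF\in T_\alpha$, and $\partial^k$ kills
$F-p^k\partial^kF/(k!\,|\alpha|^k)$ by \eqref{heis}. Induction on $k$ gives
$W_\alpha=\sum_kp^kT_\alpha$, so $V_\alpha=\sum_kp^kB_\alpha$. By \eqref{heis} again,
this last sum is direct and $p^k$ is injective on $B_\alpha$. Thus
\begin{equation}\label{v}
v_\alpha(t):=\sum_d\dim V_{\alpha,d}\,t^d=\frac1{1-t}\sum_d\dim B_{\alpha,d}\,t^d .
\end{equation}

Propositions \ref{hilbert} and \ref{free}(1) give
\[
\sum_\alpha h_\alpha(t)z^\alpha=\prod_{\alpha\neq0,\,d}(1-t^dz^\alpha)^{-\dim V_{\alpha,d}}
=\exp\Bigl(\sum_{r\ge1}\sum_{\alpha\ne0}v_\alpha(t^r)\frac{z^{r\alpha}}r\Bigr).
\]
The Laurent series $v_\alpha(t)$ is bounded coefficientwise by $h_\alpha(t)$, so it
converges for $0<t<1$ and we may put $t=q^{-1}$. Now compare the coefficient of
$z^\alpha$ in the logarithm with that in \eqref{hua}. By induction on $|\alpha|$, for
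all prime powers at once, the terms with $r>1$ agree. Hence
$v_\alpha(q^{-1})=a_\alpha(q)/(q-1)$. In view of \eqref{v}, this is
\eqref{formula}.

\section{Proof of Proposition \ref{top} and of Conjecture B}\label{secB}
For sequences $\bi=(i_1,\dots,i_n)$ in $I$ and $\bk=(k_1,\dots,k_n)$ in $\ZZ$ put
\[
e_\bi=[\dots[e_{i_1},e_{i_2}],\dots,e_{i_n}],\qquad
E_{\bi,\bk}=[\dots[E_{i_1,k_1},E_{i_2,k_2}],\dots,E_{i_n,k_n}].
\]
Here the $e_i$ are the Chevalley generators of the positive part $\g^+$ of $\g$.
The $e_\bi$ span $\g^+$ and the $E_{\bi,\bk}$ span $L$. By the Gabber-Kac theorem
\cite{GK}, the defining relations of $\g^+$ are the Serre relations
\begin{equation}\label{serrerel}
e_{(j,i,\dots,i)}=0\qquad(i\neq j,\text{ with $c_{ij}+1$ entries equal to $i$}).
\end{equation}

Given $\bi$, let $x_r$ be a variable of colour $i_r$, and put
\[
\Res_\bi=\Res_{x_n=x_1}\cdots\Res_{x_3=x_1}\Res_{x_2=x_1}.
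\]
In terms of $u_r=x_r-x_1$, this operator takes the coefficient of
$(u_2\cdots u_n)^{-1}$ in the iterated Laurent expansion for
$|u_2|\ll\dots\ll|u_n|\ll1$.
\begin{lemma}\label{commutator}
For $F\in W$ we have
\[
(E_{\bi,\bk}F)(X)=\oint\Res_\bi\bigl(x_1^{k_1}\cdots x_n^{k_n}\,
F(X\sqcup\{x_1,\dots,x_n\})\bigr)\,dx_1 .
\]
\end{lemma}
\begin{proof}
For $n=1$ this is the definition. For $n>1$ write $E_{\bi,\bk}=[D,E]$ with
$E=E_{i_n,k_n}$. Give the variables in $X$ general values, and let $g(x_1,x_n)$ be
obtained from $x_1^{k_1}\cdots x_n^{k_n}F$ by taking the residues in
$x_2,\dots,x_{n-1}$. The poles of $g$ lie on $x_n=x_1$ and on lines where $x_1$ or
$x_n$ is constant. By induction, $DEF$ and $EDF$ are both integrals of $g$ over a
product of two large circles, with $|x_n|>|x_1|$ in the first case and
$|x_n|<|x_1|$ in the second. By the residue theorem in $x_n$, their difference is
$\oint\Res_{x_n=x_1}g\,dx_1$.
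\end{proof}
\begin{lemma}\label{serre}
There is a Lie algebra homomorphism $\rho:\g^+\to L$ with $\rho(e_i)=E_{i,-1}$.
\end{lemma}
\begin{proof}
Let $c=c_{ij}$, and let $\bi=(j,i,\dots,i)$ be as in \eqref{serrerel}. We show that
$E_{\bi,\bk}=0$ for every $\bk$. As this operator is a derivation, by Proposition
\ref{hilbert} it suffices to apply it to $F\in P_\beta$. Then
$x_1^{k_1}\cdots x_n^{k_n}F$ is the product of
\[
\prod_{2\le r<s\le c+2}(u_r-u_s)^2\prod_{2\le r\le c+2}u_r^{-c}
\]
with a power series in the $u_r$. The displayed Laurent polynomial is homogeneous
of degree $(c+1)c-(c+1)c=0$. So the monomial $(u_2\cdots u_{c+2})^{-1}$ does not
occur, and Lemma \ref{commutator} gives $E_{\bi,\bk}F=0$.
\end{proof}
From now on we fix $\alpha\neq0$ and put $n=|\alpha|$. We only consider sequences
$\bi$ in which each $i$ occurs $\alpha_i$ times.
\begin{lemma}\label{degree}
Let $F\in T_{\alpha,d}$ and let $g$ be a Laurent polynomial in $x_1,\dots,x_n$. If
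$d>1$, then $\Res_\bi(gF)=0$. If $d=1$, then $\Res_\bi F$ is a constant and
$\Res_\bi(gF)=g(x_1,\dots,x_1)\Res_\bi F$.
\end{lemma}
\begin{proof}
The function $F$ depends only on $u_2,\dots,u_n$, and all monomials in its
expansion have degree $d-n$. The expansion of $g$ is a power series in the $u_r$
with constant term $g(x_1,\dots,x_1)$. The monomial $(u_2\cdots u_n)^{-1}$ has
degree $1-n$, and both assertions follow.
\end{proof}
\begin{lemma}\label{exist}
For every linear form $\theta$ on $\g_\alpha$ there is an $F\in T_{\alpha,1}$ such
that $\Res_\bi F=\theta(e_\bi)$ for all $\bi$.
\end{lemma}
\begin{proof}
For $\ell_1,\dots,\ell_m\in\g^+$ consider the $U(\g^+)$-valued rational function
\[
\Phi(\ell_1,\dots,\ell_m;x_1,\dots,x_m)=\sum_{\sigma\in S_m}
\frac{\ell_{\sigma(1)}\ell_{\sigma(2)}\cdots\ell_{\sigma(m)}}
{(x_{\sigma(2)}-x_{\sigma(1)})\cdots(x_{\sigma(m)}-x_{\sigma(m-1)})}.
\]
It is symmetric in the pairs $(\ell_r,x_r)$, translation invariant and homogeneous
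of degree $1-m$. Its poles are simple and lie on the hyperplanes $x_r=x_s$. Only
the terms in which $\ell_1$ and $\ell_2$ are adjacent have a pole on $x_2=x_1$.
Pairing each such term with the one in which $\ell_1$ and $\ell_2$ are
interchanged, we find
\begin{equation}\label{phi}
\Res_{x_2=x_1}\Phi(\ell_1,\dots,\ell_m;x_1,\dots,x_m)=
\Phi([\ell_1,\ell_2],\ell_3,\dots,\ell_m;x_1,x_3,\dots,x_m).
\end{equation}

Extend $\theta$ linearly to $U(\g^+)$ and put
$F=\theta\,\Phi(e_{i_1},\dots,e_{i_n};x_1,\dots,x_n)$. By symmetry this is an
element of $R_\alpha$ which does not depend on $\bi$. It is translation invariant of
degree $1-n$, and repeated use of \eqref{phi} gives $\Res_\bi F=\theta(e_\bi)$. It
remains to show that $F\in W_\alpha$.

Property (W1) follows from \eqref{phi} and $[e_i,e_i]=0$. For (W2), number the
variables so that $y=x_1$ has colour $j$ and $x_2,\dots,x_m$ are the variables of
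colour $i$ to be identified. Put $c=c_{ij}$. By (W1), $F$ has a Laurent expansion
in $u_2,\dots,u_m$ with all exponents $\ge-1$, the coefficients being rational
functions of $x_1,x_{m+1},\dots,x_n$. If $m\ge c+2$, then
$\Res_{x_{c+2}=x_1}\cdots\Res_{x_2=x_1}F=0$ by \eqref{phi} and \eqref{serrerel}. So
by symmetry no monomial in the expansion has more than $c$ negative exponents, and
this is trivially true if $m<c+2$. Every monomial thus has degree $\ge-c$. Putting
all $u_r$ equal to $u-y$ leaves a pole of order at most $c$.
\end{proof}
\begin{proof}[Proof of Proposition \ref{top}]
Let $F\in T_{\alpha,d}$. By Proposition \ref{free}(2), the class of $F$ in
$B_{\alpha,d}$ is zero if and only if all $\eps E_{\bi,\bk}F$ vanish. By Lemmas
\ref{commutator} and \ref{degree} this is always the case when $d>1$. When $d=1$
the same lemmas give
\[
\eps E_{\bi,\bk}F=\Res_\bi F\cdot\oint x_1^{k_1+\dots+k_n}\,dx_1 ,
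\]
so the class of $F$ is zero if and only if $\Res_\bi F=0$ for all $\bi$.

For $F\in T_{\alpha,1}$ define a linear form on $\g_\alpha$ by
$\theta_F(\ell)=n^{1-n}\,\eps\rho(\ell)(p^{n-1}F)$. Apply Lemma \ref{commutator},
and then Lemma \ref{degree} with $g=(x_1+\dots+x_n)^{n-1}/(x_1\cdots x_n)$. Since
$g(x_1,\dots,x_1)=n^{n-1}x_1^{-1}$, we obtain
\[
\theta_F(e_\bi)=\Res_\bi F .
\]
The $e_\bi$ span $\g_\alpha$, so $F\mapsto\theta_F$ induces an injective map
$B_{\alpha,1}\to\g_\alpha^*$. It is surjective by Lemma \ref{exist}.
\end{proof}
Together with \eqref{formula}, this shows that $a_\alpha(q)\in\NN[q]$ and that
$a_\alpha(0)=\dim\g_\alpha$. Theorem \ref{main} is proved.

\appendix
\section{Hua's formula}\label{app}
We recall why \eqref{hua} holds; the result is due to Hua \cite{Hua}. Let $n(M)$
be the number of nilpotent endomorphisms of a representation $M$ of $Q$ over
$\FF_q$. We evaluate in two ways the sum over isomorphism classes
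\[
H=\sum_M\frac{n(M)}{|\Aut M|}\,z^{\udim M}.
\]

A representation with a nilpotent endomorphism is the same as a representation of
$Q$ in finite $\FF_q[\tau]$-modules on which $\tau$ is nilpotent. Such modules
$U_\kappa$ are classified by partitions $\kappa$. If a prime denotes the conjugate
partition, then \cite[Ch.~II, \S1]{Macdonald}
\[
|\Hom(U_\kappa,U_\pi)|=q^{\sum_k\kappa'_k\pi'_k},\qquad
|\Aut U_\kappa|=\prod_kq^{(\kappa'_k)^2}(q^{-1})_{\kappa'_k-\kappa'_{k+1}},
\]
where $(t)_m=(1-t)\cdots(1-t^m)$. By the orbit-stabilizer formula, $H$ counts these
representations, each with the inverse of the order of its automorphism group as
multiplicity. Hence, summing over all multipartitions,
\[
H=\sum_\lambda\frac{\prod_{i\to j}|\Hom(U_{\lambda^i},U_{\lambda^j})|}
{\prod_i|\Aut U_{\lambda^i}|}\prod_iz_i^{|\lambda^i|}
=\sum_\alpha h_\alpha(q^{-1})z^\alpha .
\]

For the second evaluation, let $N$ run through the indecomposable representations.
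The quotient of $\End N$ by its radical is a finite field, say with $q_N=q^{d(N)}$
elements. If $M=\bigoplus_N N^{m_N}$, the corresponding quotient of $\End M$ is the
product of the rings of $m_N\times m_N$ matrices over these fields. Nilpotence and
invertibility can both be tested in this quotient. There are $q^{m^2-m}$ nilpotent
$m\times m$ matrices over $\FF_q$ \cite{FH}, and
$|\Gl_m(\FF_q)|=q^{m^2}(q^{-1})_m$. So the Krull-Schmidt theorem and Euler's
identity give
\[
H=\prod_N\sum_{m\ge0}\frac{q_N^{-m}z^{m\udim N}}{(q_N^{-1})_m}
=\prod_N\prod_{k\ge1}\frac1{1-q_N^{-k}z^{\udim N}}
=\exp\Bigl(\sum_N\sum_{s\ge1}\frac{z^{s\udim N}}{s\,(q^{sd(N)}-1)}\Bigr).
\]

Finally, $\End(N\otimes\FF_{q^r})$ modulo its radical is
$\FF_{q_N}\otimes_{\FF_q}\FF_{q^r}$. Hence $N\otimes\FF_{q^r}$ has an absolutely
indecomposable summand only if $d(N)$ divides $r$. In that case it is the sum of
$d(N)$ pairwise non-isomorphic such summands. They are Galois conjugate, so each
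has dimension vector $\udim N/d(N)$. Every indecomposable representation over
$\FF_{q^r}$ is a summand of $N\otimes\FF_{q^r}$ for exactly one $N$, as one sees by
restricting scalars. Thus $a_\alpha(q^r)$ is the sum of $d(N)$ over all $N$ with
$d(N)\mid r$ and $\udim N=d(N)\alpha$. Putting $r=s\,d(N)$ in the last expression
for $H$ turns it into the right hand side of \eqref{hua}.

\end{document}
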